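\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Bop}{B_{\mathrm{op}}}
\DeclareMathOperator{\edeg}{edeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{cori}{Corollary}
\newtheorem*{defii}{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Probabilistic Schubert calculus between two balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

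\begin{document}

\begin{abstract}
The expected degree $\edeg G(k,n)$ is the mean number of real $k$-planes that meet $k(n-k)$ independent random subspaces of codimension $k$ in $\R^n$. B\"urgisser and Lerario proved that for fixed $k\ge2$ and $n\to\infty$,
\[
 \edeg G(k,n)=\deg G_\C(k,n)^{\frac12\e_k+o(1)},
\]
with explicit exponents $\e_k$ decreasing to $1$. We give a short proof, which retains their upper bound and their error term. The Gaussian Kac--Rice formula and Vitale's theorem express the expected degree as the volume of a convex body of matrices. This body lies between an operator norm ball and a Euclidean ball, whose volumes are explicit and differ by a factor polynomial in $n$. The argument also yields a lower bound for all $k$ and $n$. We add short proofs of the exact asymptotic of $\edeg G(k,n)$ and of the product formula for planes meeting randomly moved semialgebraic sets.
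\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Fix $0<k<n$ and write, here and throughout,
\[
 m:=n-k,\qquad N:=km .
\]
One of the oldest questions of Schubert calculus is: \emph{``How many $k$-planes have a nonzero vector in common with each of $N$ general $m$-planes?''} In $\C^n$ the answer is the degree of the Grassmannian, given by Schubert's formula \cite[Example~14.7.11]{Fulton}:
\begin{equation}\label{eq:deg}
 \deg G_\C(k,n)=N!\,\prod_{j=1}^k\frac{(j-1)!}{(m+j-1)!}.
\end{equation}
In $\R^n$ the answer depends on the given planes. B\"urgisser and Lerario~\cite{BL} proposed to choose them at random, and they found the rate at which the mean number of solutions grows with $n$. Our purpose is to reach their result by a much shorter route.

\subsection{Growth of the expected degree}

Let $G(k,n)$ be the Grassmannian of $k$-planes in $\R^n$. The word \emph{uniform} always refers to the orthogonally invariant probability measure.

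\begin{defii}[\cite{BL}]
Let $V_1,\dots,V_N\in G(m,n)$ be independent and uniform. The \emph{expected degree} of $G(k,n)$ is
\[
 \edeg G(k,n):=\E\#\{A\in G(k,n)\mid A\cap V_i\ne0\text{ for all }i\}.
\]
\end{defii}

We denote by $\rho_k$ the mean length of a standard Gaussian vector in $\R^k$, and by $\beta_k$ a convenient multiple of it:
\[
 \rho_k=\frac{\sqrt2\,\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)},\qquad
 \beta_k:=\sqrt{\frac\pi2}\,\rho_k=\frac{\sqrt\pi\,\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)} .
\]
The main theorem is the following (Theorem~\ref{thm:main}). It is \cite[Theorem~6.5]{BL}, strengthened by an explicit lower bound.

\begin{thmi}
For all $0<k<n$,
\[
 \deg G_\C(k,n)\Big(\frac{\beta_k}{k}\Big)^N\ \le\ \edeg G(k,n)\ \le\
 \frac{|G(k,n)|}{|\RP^N|}\Big(\frac{\beta_k}{\sqrt k}\Big)^N .
\]
For fixed $k$ and $n\to\infty$, each of the three terms has logarithm $kn\log\beta_k-\Oh(\log n)$.
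\end{thmi}

The comparison with the complex count, \cite[Corollary~6.6]{BL}, follows (Corollary~\ref{cor:exponent}).

\begin{cori}
For fixed $k\ge2$ and $n\to\infty$ we have $\edeg G(k,n)=\deg G_\C(k,n)^{\frac12\e_k+o(1)}$, where the numbers $\e_k:=\log_k\beta_k^2$ decrease to $1$.
\end{cori}

Since both bounds hold for all $k$ and $n$, they also show that the exponent tends to $\frac12$ whenever $k$ and $n-k$ tend to infinity, at any relative speed (Corollary~\ref{cor:uniform}).

One further computation gives the exact asymptotic (Theorem~\ref{thm:exact}), first obtained in \cite[Theorem~6.8]{BL} for $k=2$ and by Lerario and Mathis~\cite{LM} in general.

\begin{thmi}
For fixed $k$ and $n\to\infty$, the expected degree equals the above upper bound times
\[
 \Big(\frac k{k+1}\Big)^{(k-1)(k+2)/4}\big(1+\Oh(n^{-1})\big).
\]
In particular, $\edeg G(2,n+1)=\frac{8}{3\pi^{5/2}\sqrt n}\big(\frac{\pi^2}4\big)^n\big(1+\Oh(n^{-1})\big)$.
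\end{thmi}

\subsection{Incidence with semialgebraic sets}

For a semialgebraic set $X\subseteq\RP^{n-1}$ of dimension $m-1$, let $|X|$ be its $(m-1)$-dimensional volume, and put
\[
 Z(X):=\{A\in G(k,n)\mid \PP(A)\cap X\neq\emptyset\}.
\]
The product formula \cite[Theorem~4.10]{BL} says that the expected degree also controls such nonlinear incidence conditions. We deduce it from Poincar\'e's formula in projective space (Theorem~\ref{thm:product}).

\begin{thmi}
If $X_1,\dots,X_N\subseteq\RP^{n-1}$ are semialgebraic of dimension $m-1$, and $g_1,\dots,g_N\in O(n)$ are independent and uniform, then
\begin{equation}\label{eq:product}
 \E\#\big(g_1Z(X_1)\cap\dots\cap g_NZ(X_N)\big)=\edeg G(k,n)\prod_{i=1}^N\frac{|X_i|}{|\RP^{m-1}|}.
\end{equation}
\end{thmi}

\subsection{Comparison with two balls}

As in~\cite{BL}, we first write the expected degree as the volume of a convex body, the \emph{Segre zonoid}, and then estimate this volume. Each step is shortened by one observation.

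The first step in~\cite{BL} rests on a kinematic formula for multiple intersections in homogeneous spaces, and on the volume of a singular Schubert variety, computed from tubes and the joint law of principal angles. We instead count planes \emph{together with their points of contact}. These are the zeros of a Gaussian map on a compact manifold, and the differential of this map is block triangular. No Schubert variety has to be measured.

The second step in~\cite{BL} passes to singular values by means of a theorem of Thompson, writes the volume as an integral of an implicitly defined radial function, and bounds the integral from below by Laplace's method. We instead observe that the Segre zonoid \emph{contains an operator norm ball} of nearly the same volume. The inclusion takes one line (Lemma~\ref{le:balls}), and the volume of the ball is exactly what is needed to produce $\deg G_\C(k,n)$. Only Stirling's formula is then required.

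The main theorem is thus proved by Proposition~\ref{prop:det}, Section~\ref{se:bodies} and the elementary formulas of Section~\ref{se:prelim}. No result of~\cite{BL} or of its sequels is assumed.

\subsection{Related work}

The Segre zonoid, its link to the expected degree through Vitale's theorem~\cite{Vitale}, and the circumscribed Euclidean ball all come from~\cite{BL}. So do the two dimension counts \eqref{eq:dimZ}. We have not found the lower bound by the operator norm ball in the literature.

The closest later work is~\cite{LM}. It starts from the singular value integral of~\cite{BL} and expresses the leading constant by an integral over real-rooted polynomials. Both papers invert the gradient of the support function near a point of contact with the circumscribed ball. The Legendre transform in \S\ref{se:exact} is a form of the same idea, in which the required Hessian is obtained by inverting a diagonal matrix.

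The volume formula of~\cite{BL} is now part of an intersection theory for homogeneous spaces, developed by Breiding, B\"urgisser, Lerario and Mathis~\cite{BBLM1,BBLM2}; see also~\cite{Mathis}. Stecconi~\cite{Stecconi} derived a kinematic formula of Howard~\cite{Howard} from a generalized Kac--Rice formula, and Mathis and Stecconi~\cite{MS} combined Kac--Rice formulas with zonoids for general random fields. We need only the classical Gaussian case. Averaging over an incidence manifold is a standard device in the subject; see Shub and Smale~\cite{SS}.

\section{Preliminaries}\label{se:prelim}

\subsection{Grassmannians and matrix balls}

Matrices carry the inner product $\langle X,Y\rangle=\tr X^TY$ and the associated norm $\|X\|$. Volume is denoted by $|\cdot|$. The tangent space of $G(k,n)$ at $A$ is $\Hom(A,A^\perp)\simeq\R^{m\times k}$. For the resulting Riemannian metric one has \cite{James}
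\begin{equation}\label{eq:volG}
 |G(k,n)|=\pi^{N/2}\prod_{j=1}^k\frac{\Gamma(\frac j2)}{\Gamma(\frac{m+j}2)},\qquad
 |\RP^N|=|G(1,N+1)|=\frac{\pi^{(N+1)/2}}{\Gamma(\frac{N+1}2)} .
\end{equation}
Let $B$ and $\Bop$ be the unit balls in $\R^{m\times k}$ of the Euclidean norm and of the operator norm. The next formula is a special case of the matrix beta integral \cite[\S3.3]{Muirhead}; a direct proof is in \S\ref{app:ball}.

\begin{lemma}\label{le:volop}
We have $\displaystyle |\Bop|=\pi^{N/2}\prod_{j=1}^k\frac{\Gamma(\frac{j+1}2)}{\Gamma(\frac{m+j+1}2)}$.
\end{lemma}

Multiply this by $|G(k,n)|$ and use $\Gamma(\frac j2)\Gamma(\frac{j+1}2)=2^{1-j}\sqrt\pi\,(j-1)!$. In view of \eqref{eq:deg}, we obtain the first of the identities
\begin{equation}\label{eq:pair}
 N!\,|G(k,n)|\,|\Bop|=(2\pi)^N\deg G_\C(k,n),\qquad
 N!\,|\RP^N|\,|B|=(2\pi)^N .
\end{equation}
The second is the first with $(k,m)$ replaced by $(1,N)$.

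\subsection{Zeros of Gaussian maps}

\begin{thm}[Kac--Rice]\label{thm:KR}
Let $M$ be a compact Riemannian manifold of dimension $d$, and let $f$ be a centered Gaussian random element of a finite dimensional space of smooth maps $M\to\R^d$. Suppose that, for each $x\in M$, the vector $f(x)$ is standard Gaussian and independent of $D_xf$. Then $f$ almost surely has finitely many zeros, and
\[
 \E\#f^{-1}(0)=(2\pi)^{-d/2}\int_M\E|\det D_xf|\,dx .
\]
\end{thm}

This is \cite[Theorem~6.2]{AW}, read in charts. The assumption made there that $0$ is almost surely a regular value holds by Sard's theorem, since each evaluation $f\mapsto f(x)$ is surjective.

\subsection{Convex bodies and random determinants}

A compact convex set $K\subseteq\R^N$ is determined by its support function $h_K(X)=\max_{Y\in K}\langle X,Y\rangle$, and $K\subseteq K'$ if and only if $h_K\le h_{K'}$. Every seminorm is a support function \cite[\S1.7]{Schneider}.

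\begin{thm}[Vitale~\cite{Vitale}]\label{thm:vitale}
Let $\xi_1,\dots,\xi_N$ be independent copies of a symmetric integrable random vector $\xi\in\R^N$, and let $C$ be the convex set with support function $\frac12\E|\langle\xi,\cdot\rangle|$. Then $\E|\det(\xi_1,\dots,\xi_N)|=N!\,|C|$.
\end{thm}

\subsection{Two estimates}

Stirling's formula says that $\Gamma(x+a)=\sqrt{2\pi}\,x^{x+a-\frac12}e^{-x}(1+\Oh(x^{-1}))$ for fixed $a$ and $x\to\infty$. Inserting it in \eqref{eq:deg} and \eqref{eq:volG} gives, for fixed $k$ and $m\to\infty$,
\begin{align}
 \deg G_\C(k,n)&\asymp k^N\,m^{-(k^2-1)/2},\label{eq:stirC}\\
 \frac{|G(k,n)|}{|\RP^N|}&=c_k\,k^{N/2}\,m^{-k(k-1)/4}\big(1+\Oh(m^{-1})\big).\label{eq:stirR}
\end{align}
Here $\asymp$ means that the ratio stays between positive constants, and
\[
 c_k:=2^{(k-1)(k-2)/4}\,\pi^{-k/2}\prod_{j=1}^k\Gamma(j/2).
\]

\section{Counting planes on average}

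\subsection{The expected degree as a random determinant}

\begin{prop}\label{prop:det}
Let $u_1,\dots,u_N\in S^{k-1}$ be uniform and $y_1,\dots,y_N\in\R^m$ standard Gaussian, all independent. Viewing the matrices $y_iu_i^T$ as vectors in $\R^N$, we have
\[
 \edeg G(k,n)=|G(k,n)|\,\Big(\frac{\rho_k}2\Big)^N\,\E\big|\det(y_1u_1^T,\dots,y_Nu_N^T)\big| .
\]
\end{prop}

\begin{proof}
Consider the compact manifold
\[
 M:=\{(A,p_1,\dots,p_N)\mid A\in G(k,n),\ p_i\in A,\ \|p_i\|=1\},
\]
of dimension $N+N(k-1)=Nk$. Put $W_i:=A\cap p_i^\perp$. A tangent vector is given by $T\in\Hom(A,A^\perp)$ and vectors $w_i\in W_i$, the velocity of $p_i$ being $Tp_i+w_i$. We use the metric $\|T\|^2+\sum_i\|w_i\|^2$. Then $M\to G(k,n)$ is a Riemannian submersion with fibers $(S^{k-1})^N$.

Let $F_1,\dots,F_N\in\R^{k\times n}$ be independent standard Gaussian matrices. Their kernels $V_i$ are independent and uniform in $G(m,n)$. Define
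\[
 f\colon M\to(\R^k)^N,\qquad f(A,p_1,\dots,p_N):=(F_1p_1,\dots,F_Np_N).
\]
Each value of $f$ is standard Gaussian. The differential
\[
 Df(T,w_1,\dots,w_N)=(F_iTp_i+F_iw_i)_{1\le i\le N}
\]
depends only on the restrictions $F_i|_{p_i^\perp}$, so it is independent of the value. Hence Theorem~\ref{thm:KR} applies. Since $f$ almost surely has finitely many zeros, a plane $A$ that meets all $V_i$ nontrivially meets each of them in a line. It therefore accounts for exactly $2^N$ zeros, and $\E\#f^{-1}(0)=2^N\edeg G(k,n)$.

Fix a point of $M$. Almost surely $F_iW_i$ is a hyperplane in $\R^k$. Choose a unit normal $\nu_i$ to it, as a measurable function of $F_i|_{W_i}$, and put $y_i:=(F_i|_{A^\perp})^T\nu_i$. The restrictions of $F_i$ to $W_i$ and $A^\perp$ are independent, so $y_i$ is standard Gaussian in $A^\perp$ and independent of $F_i|_{W_i}$. With respect to the orthogonal splittings $\R^k=F_iW_i\oplus\R\nu_i$, the differential is block triangular. Its diagonal blocks are the maps $F_i\colon W_i\to F_iW_i$ and
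\[
 T\longmapsto\big(\langle\nu_i,F_iTp_i\rangle\big)_i=\big(\langle y_ip_i^T,T\rangle\big)_i .
\]
The absolute determinant of $F_i\colon W_i\to F_iW_i$ is the volume spanned by $k-1$ independent standard Gaussian vectors in $\R^k$. By Gram--Schmidt, its mean is $\rho_k\rho_{k-1}\cdots\rho_2$. Thus
\[
 \E|\det Df|=(\rho_2\cdots\rho_k)^N\,\E\big|\det(y_1p_1^T,\dots,y_Np_N^T)\big| ,
\]
the last determinant being taken in $\Hom(A,A^\perp)$.

Integration over a fiber of $M\to G(k,n)$ makes the $p_i$ independent and uniform and contributes the factor $|S^{k-1}|^N$. The result does not depend on $A$. The assertion now follows from Theorem~\ref{thm:KR}, because
\[
 (2\pi)^{-k/2}\,|S^{k-1}|\,\rho_2\cdots\rho_k
 =(2\pi)^{-k/2}\cdot\frac{2\pi^{k/2}}{\Gamma(\frac k2)}\cdot2^{(k-1)/2}\,\Gamma\big(\tfrac{k+1}2\big)=\rho_k .\qedhere
\]
\end{proof}

\subsection{The product formula}

This subsection is not used in the rest of the paper. Besides the basic properties of semialgebraic dimension \cite{BCR}, it needs two standard facts.

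First, if $S,S'$ are semialgebraic subsets of a Grassmannian $G$ of $\R^n$, then for almost all $g\in O(n)$,
\begin{equation}\label{eq:generic}
 \dim(S\cap gS')\le\dim S+\dim S'-\dim G,
\end{equation}
where a negative bound means that the intersection is empty. Indeed, by transitivity the pairs $(s,g)\in S\times O(n)$ with $g^{-1}s\in S'$ form a set of dimension $\dim S+\dim S'-\dim G+\dim O(n)$, and we may project this set to $O(n)$.

The second fact is Poincar\'e's formula \cite[\S3]{Howard}. If $Y,X\subseteq\RP^{n-1}$ are submanifolds of dimensions $k$ and $m-1$, and $g\in O(n)$ is uniform, then
\begin{equation}\label{eq:poincare}
 \E\#(Y\cap gX)=\frac{|Y|}{|\RP^k|}\cdot\frac{|X|}{|\RP^{m-1}|}.
\end{equation}
By stratification and \eqref{eq:generic}, this extends to semialgebraic sets of at most these dimensions, with volumes taken in dimensions $k$ and $m-1$.

\begin{thm}\label{thm:product}
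Formula \eqref{eq:product} holds for all semialgebraic sets $X_1,\dots,X_N\subseteq\RP^{n-1}$ of dimension $m-1$.
\end{thm}

\begin{proof}
For $X$ of dimension $m-1$, let $Z_2(X)$ be the set of $A$ such that $\PP(A)$ contains two distinct points of $X$; it is empty if $k=1$. The $k$-planes containing a given $j$-plane form a family of dimension $(k-j)m$. Hence
\begin{equation}\label{eq:dimZ}
 \dim Z(X)\le N-1,\qquad \dim Z_2(X)\le N-2 .
\end{equation}
By \eqref{eq:generic}, the set $\cC:=\bigcap_{i<N}g_iZ(X_i)$ almost surely has dimension at most one. Fix $g_1,\dots,g_{N-1}$ for which this holds.

For $1\le j\le\infty$, let $Y_j$ be the set of points of $\RP^{n-1}$ that lie on $\PP(A)$ for exactly $j$ planes $A\in\cC$. These sets are semialgebraic, and only finitely many are nonempty. The pairs $(A,p)$ with $A\in\cC$ and $p\in\PP(A)$ form a set of dimension at most $k$, so $\dim Y_j\le k$ and $\dim Y_\infty\le k-1$. By \eqref{eq:generic}, almost surely $g_NX_N$ misses $Y_\infty$ and $g_NZ_2(X_N)$ misses $\cC$. Averaging over $g_N$ and using \eqref{eq:poincare}, we get
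\[
 \E\#\big(\cC\cap g_NZ(X_N)\big)=\sum_{j<\infty}j\,\E\#(Y_j\cap g_NX_N)
 =\frac{|X_N|}{|\RP^{m-1}|}\sum_{j<\infty}\frac{j\,|Y_j|}{|\RP^k|}.
\]
The last sum does not depend on $X_N$. On the left side of \eqref{eq:product} we may therefore replace $X_N$ by $\RP^{m-1}$, at the cost of the factor $|X_N|/|\RP^{m-1}|$. Do this for each index in turn. The expectation that remains is $\edeg G(k,n)$.
\end{proof}

\section{Convex bodies of matrices}\label{se:bodies}

\subsection{The Segre zonoid}

Let $u\in S^{k-1}$ be uniform, and let $K\subseteq\R^{m\times k}$ be the convex body whose support function is the norm
\[
 h(X):=k\,\E\|Xu\| .
\]
Up to scaling and transposition, $K$ is the Segre zonoid of~\cite{BL}. We give names to the two bounds in the main theorem:
\[
 L(k,n):=\deg G_\C(k,n)\Big(\frac{\beta_k}{k}\Big)^N,\qquad
 U(k,n):=\frac{|G(k,n)|}{|\RP^N|}\Big(\frac{\beta_k}{\sqrt k}\Big)^N .
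\]

\begin{cor}\label{cor:volume}
We have
\[
 \edeg G(k,n)=L(k,n)\,\frac{|K|}{|\Bop|}=U(k,n)\,\frac{|K|}{|\sqrt k\,B|}.
\]
\end{cor}

\begin{proof}
If $y\in\R^m$ is standard Gaussian and independent of $u$, then
\[
 \tfrac12\E|\langle yu^T,X\rangle|=\tfrac12\E|\langle y,Xu\rangle|=\frac{\E\|Xu\|}{\sqrt{2\pi}}=\frac{h(X)}{k\sqrt{2\pi}} .
\]
Proposition~\ref{prop:det} and Theorem~\ref{thm:vitale} therefore give
\[
 \edeg G(k,n)=N!\,|G(k,n)|\,\Big(\frac{\beta_k}{2\pi k}\Big)^N|K| .
\]
Now substitute each of the two identities \eqref{eq:pair}.
\end{proof}

\subsection{The two inclusions}

\begin{lemma}\label{le:balls}
We have $\Bop\subseteq K\subseteq\sqrt k\,B$.
\end{lemma}

\begin{proof}
Since $k\,\E uu^T=I$, for every $X$ and every $Y\in\Bop$ we have
\[
 \langle X,Y\rangle=k\,\E\langle Xu,Yu\rangle\ \le\ k\,\E\|Xu\|\ \le\ k\big(\E\|Xu\|^2\big)^{1/2}=\sqrt k\,\|X\| .
\]
This says that $h_{\Bop}\le h\le h_{\sqrt kB}$.
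\end{proof}

\section{Asymptotics}

\subsection{Matching bounds for the expected degree}

\begin{thm}\label{thm:main}
For all $0<k<n$ we have $L(k,n)\le\edeg G(k,n)\le U(k,n)$. For fixed $k$ and $n\to\infty$, each of these three numbers has logarithm $kn\log\beta_k-\Oh(\log n)$. In particular,
\[
 \log\edeg G(k,n)=\log U(k,n)-\Oh(\log n).
\]
\end{thm}

\begin{proof}
The inequalities follow from Corollary~\ref{cor:volume} and Lemma~\ref{le:balls}. By \eqref{eq:stirC} and \eqref{eq:stirR},
\[
 L(k,n)\asymp\beta_k^N\,m^{-(k^2-1)/2},\qquad U(k,n)\asymp\beta_k^N\,m^{-k(k-1)/4}.
\]
Take logarithms and recall that $N=kn-k^2$.
\end{proof}

\begin{cor}\label{cor:exponent}
For $k\ge2$,
\[
 \lim_{n\to\infty}\frac{\log\edeg G(k,n)}{\frac12\log\deg G_\C(k,n)}=\log_k\beta_k^2=\e_k .
\]
The sequence $\e_k$ is strictly decreasing and tends to $1$.
\end{cor}

\begin{proof}
The limit is read off from Theorem~\ref{thm:main} and \eqref{eq:stirC}. The second assertion concerns only the Gamma function and is checked in \S\ref{app:mono}.
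\end{proof}

The bounds remain useful when $k$ varies.

\begin{cor}\label{cor:uniform}
We have $\edeg G(k,n)=\deg G_\C(k,n)^{\frac12+o(1)}$ as $\min\{k,n-k\}\to\infty$.
\end{cor}

\begin{proof}
Passing to orthogonal complements exchanges $k$ and $m$ and preserves both counts, so assume $k\le m$. All implied constants in this proof are absolute. By \eqref{eq:deg} we have $\deg G_\C(k,n)=N!/\Pi$, where $\Pi:=\prod_{i=1}^m\prod_{j=1}^k(i+j-1)$. As $(m!)^k\le\Pi\le(2m)^N$, this gives $\deg G_\C(k,n)=k^Ne^{\Oh(N)}$.

By telescoping, \eqref{eq:volG} reads $|G(k,n)|=\prod_{i,j}\pi/\beta_{i+j-1}$. Since $\beta_\ell\asymp\sqrt\ell$, it follows that $|G(k,n)|=\Pi^{-1/2}e^{\Oh(N)}$, and likewise $|\RP^N|=N!^{-1/2}e^{\Oh(N)}$. Hence both $L(k,n)$ and $U(k,n)$ are of the form $k^{N/2}e^{\Oh(N)}$.
\end{proof}

\subsection{The exact asymptotic}\label{se:exact}

We need two more textbook results.

\emph{Gram matrices} \cite[Theorem~2.1.14]{Muirhead}. For $m\ge k$, the map $Y\mapsto S=Y^TY$ carries Lebesgue measure on $\R^{m\times k}$ to a constant multiple of $(\det S)^{(m-k-1)/2}\,dS$ on the positive definite matrices.

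\emph{Laplace's method} \cite[Chapter~IX, \S5]{Wong}. Let $a,b$ be continuous functions on an open subset of $\R^d$, smooth near a point $x_0$, with $e^{-a}b$ integrable and $b(x_0)\ne0$. Suppose that the Hessian $a''(x_0)$ is positive definite, and that the infimum of $a$ outside any neighborhood of $x_0$ exceeds $a(x_0)$. Then, as $\lambda\to\infty$,
\begin{equation}\label{eq:laplace}
 \int e^{-\lambda a}\,b=e^{-\lambda a(x_0)}\Big(\frac{2\pi}\lambda\Big)^{d/2}\frac{b(x_0)}{\sqrt{\det a''(x_0)}}\,\big(1+\Oh(\lambda^{-1})\big).
\end{equation}

Let $\|\cdot\|_K$ be the norm with unit ball $K$. We write $\Sym_k$ for the space of symmetric $k\times k$ matrices and $\Sym_k^0$ for its subspace of trace zero.

\begin{lemma}\label{le:hessian}
There is a convex function $\psi\colon\Sym_k\to\R$, depending only on $k$, such that for all $m\ge k$ and $Y\in\R^{m\times k}$,
\[
 \tfrac k2\|Y\|_K^2=\psi\big((Y^TY)^{1/2}\big).
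\]
It is smooth near $I$ and satisfies $\psi(I)=k/2$. Its Hessian at $I$ has the eigenvalue $1$ on $\R I$ and the eigenvalue $(k+2)/k$ on $\Sym_k^0$.
\end{lemma}

\begin{proof}
For any matrix $X$ with $k$ columns put $\varphi(X):=\frac k2(\E\|Xu\|)^2$. This function is convex and depends only on the singular values of $X$. On $\R^{m\times k}$ it equals $h^2/(2k)$. Since $\|\cdot\|_K$ is the norm dual to $h$,
\[
 \tfrac k2\|Y\|_K^2=\sup_{X\in\R^{m\times k}}\big(\langle X,Y\rangle-\varphi(X)\big).
\]
By $O(m)$-invariance we may assume that $Y$ consists of $P:=(Y^TY)^{1/2}$ followed by $m-k$ zero rows. Set the last $m-k$ rows of $X$ to zero, and then replace its upper block by the symmetric part of that block. Neither operation changes $\langle X,Y\rangle$ or increases $\varphi$. So we may take for $\psi$ the Legendre transform of $\varphi|_{\Sym_k}$:
\[
 \psi(P):=\sup_{X\in\Sym_k}\big(\langle X,P\rangle-\varphi(X)\big).
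\]

Near $I$ the function $\varphi$ is smooth, because $\|Xu\|$ stays away from zero. Let $X=(1+t)I+H$ with $H\in\Sym_k^0$. Up to terms of third order in $(t,H)$,
\[
 \|Xu\|=1+t+\langle u,Hu\rangle+\tfrac12\big(\|Hu\|^2-\langle u,Hu\rangle^2\big).
\]
We have
\[
 \E\langle u,Hu\rangle=0,\qquad \E\|Hu\|^2=\frac{\|H\|^2}k,\qquad \E\langle u,Hu\rangle^2=\frac{2\|H\|^2}{k(k+2)} .
\]
The last identity holds because a standard Gaussian $x\in\R^k$ has $\E\langle x,Hx\rangle^2=2\|H\|^2$ and $\E\|x\|^4=k(k+2)$. Therefore, again up to terms of third order,
\[
 \varphi(X)=\frac k2(1+t)^2+\frac k{k+2}\cdot\frac{\|H\|^2}2 .
\]
Thus on $\Sym_k$ we have $\nabla\varphi(I)=I$, and $\varphi''(I)$ has the eigenvalues $1$ on $\R I$ and $k/(k+2)$ on $\Sym_k^0$. In particular $\nabla\varphi$ has a smooth local inverse at $I$. By convexity, for $P$ near $I$ the supremum defining $\psi(P)$ is attained at $X=(\nabla\varphi)^{-1}(P)$. Hence $\psi$ is smooth near $I$, with $\psi(I)=k/2$ and $\nabla\psi=(\nabla\varphi)^{-1}$. It follows that $\psi''(I)=\varphi''(I)^{-1}$.
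\end{proof}

\begin{thm}\label{thm:exact}
For fixed $k$ and $n\to\infty$,
\begin{align*}
 \edeg G(k,n)&=\Big(\frac k{k+1}\Big)^{(k-1)(k+2)/4}\,U(k,n)\,\big(1+\Oh(n^{-1})\big)\\
 &=\Big(\frac k{k+1}\Big)^{(k-1)(k+2)/4}\,c_k\,\beta_k^N\,m^{-k(k-1)/4}\,\big(1+\Oh(n^{-1})\big).
\end{align*}
\end{thm}

\begin{proof}
For any norm $\|\cdot\|_C$ on $\R^N$ with unit ball $C$, and any $s>0$, we have
\[
 \int_{\R^N}e^{-s\|Y\|_C^2}\,dY=\Gamma(1+N/2)\,s^{-N/2}\,|C| .
\]
Apply this to $K$ and to $\sqrt kB$, with $s=\lambda k/2$ and $\lambda:=m-k-1>0$. Then pass to the variable $P=(Y^TY)^{1/2}$. The formula for Gram matrices and Lemma~\ref{le:hessian} give
\[
 \frac{|K|}{|\sqrt kB|}=\frac{\int_{P>0}e^{-\lambda a(P)}\,b(P)\,dP}{\int_{P>0}e^{-\lambda a_0(P)}\,b(P)\,dP},
\]
where
\[
 a(P):=\psi(P)-\log\det P,\qquad a_0(P):=\tfrac12\|P\|^2-\log\det P .
\]
Here $b$ is the Jacobian of $P\mapsto P^2$, a polynomial that is positive on the positive definite cone. None of $a,a_0,b$ depends on $m$.

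The value $a_0(P)$ is the sum of $\frac12\sigma^2-\log\sigma$ over the eigenvalues $\sigma$ of $P$. So the infimum of $a_0$ outside any neighborhood of $I$ exceeds $a_0(I)=k/2$, and $e^{-a_0}b$ is integrable. The function $a$ inherits both properties, since $a(I)=k/2$ and $a\ge a_0$ by the inclusion $K\subseteq\sqrt kB$.

The Hessian of $-\log\det$ at $I$ is the identity. Hence $a_0''(I)$ is twice the identity, while $a''(I)$ has the eigenvalues $2$ on $\R I$ and $2(k+1)/k$ on $\Sym_k^0$. The latter space has dimension $(k-1)(k+2)/2$. When \eqref{eq:laplace} is applied to both integrals, everything but the Hessians cancels:
\[
 \frac{|K|}{|\sqrt kB|}=\Big(\frac k{k+1}\Big)^{(k-1)(k+2)/4}\big(1+\Oh(\lambda^{-1})\big).
\]
Corollary~\ref{cor:volume} and \eqref{eq:stirR} finish the proof.
\end{proof}

\begin{example}[Lines and planes in $\RP^n$]
For $G(2,n+1)$ we have $m=n-1$, $\beta_2=\pi/2$ and $c_2=\pi^{-1/2}$. This gives
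\[
 \edeg G(2,n+1)=\frac{8}{3\pi^{5/2}\sqrt n}\Big(\frac{\pi^2}4\Big)^n\big(1+\Oh(n^{-1})\big),
\]
which is \cite[Theorem~6.8]{BL}. For $G(3,n+1)$ we have $m=n-2$, $\beta_3=2$ and $c_3=(2\pi)^{-1/2}$. In agreement with~\cite{LM}, we find
\[
 \edeg G(3,n+1)=\frac{9\sqrt3}{2048\sqrt{2\pi}}\;8^n\,n^{-3/2}\big(1+\Oh(n^{-1})\big).
\]
\end{example}

\section{Appendix}

\subsection{Proof of Lemma~\ref{le:volop}}\label{app:ball}

Let $y_1,\dots,y_k\in\R^m$ be the columns of $Y$, and put $S_j:=I-\sum_{i\le j}y_iy_i^T$. The matrix $Y$ is interior to $\Bop$ exactly when all $S_j$ are positive definite. Given that $S_{j-1}$ is positive definite, substitute $y_j=S_{j-1}^{1/2}z_j$. Then
\[
 S_j=S_{j-1}^{1/2}\,(I-z_jz_j^T)\,S_{j-1}^{1/2}.
\]
So $S_j$ is positive definite if and only if $\|z_j\|<1$, and $\det S_j=(1-\|z_j\|^2)\det S_{j-1}$. The substitution is block triangular, with Jacobian
\[
 \prod_{j=1}^k(\det S_{j-1})^{1/2}=\prod_{i=1}^k(1-\|z_i\|^2)^{(k-i)/2}.
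\]
Using polar coordinates and Euler's beta integral, we conclude that
\[
 |\Bop|=\prod_{j=1}^k\int_{\|z\|<1}(1-\|z\|^2)^{(j-1)/2}\,dz
 =\prod_{j=1}^k\frac{\pi^{m/2}\,\Gamma(\frac{j+1}2)}{\Gamma(\frac{m+j+1}2)} ,
\]
as claimed.\qed

\subsection{Monotonicity of the exponents}\label{app:mono}

Define $\beta_x:=\sqrt\pi\,\Gamma(\frac{x+1}2)/\Gamma(\frac x2)$ for real $x\ge1$. The classical formula
\[
 \frac{\Gamma'(p)}{\Gamma(p)}-\frac{\Gamma'(q)}{\Gamma(q)}=\int_0^\infty\frac{e^{-qt}-e^{-pt}}{1-e^{-t}}\,dt\qquad(p,q>0)
\]
gives
\[
 w(x):=x\,\frac{d}{dx}\log\beta_x^2=x\int_0^\infty\frac{e^{-xt/2}}{1+e^{-t/2}}\,dt=\int_0^\infty\frac{2e^{-s}}{1+e^{-s/x}}\,ds .
\]
The last expression decreases strictly to $1$ as $x\to\infty$. Since $\beta_1=1$,
\[
 \e_k=\frac1{\log k}\int_0^{\log k}w(e^t)\,dt .
\]
The running average of a function that decreases strictly to $1$ does the same. This completes the proof of Corollary~\ref{cor:exponent}.\qed

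\end{document}
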